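\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Supp}{Supp}

\begin{document}

\title[Fano type fibrations with non-effective boundary]{Singularities on Fano type fibrations with non-effective boundary}
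\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shokurov's conjecture on the singularities of the base of a Fano type fibration is stated for lc-trivial fibrations $(X,B)\to Z$. In relative dimension at least two, the boundary of such a fibration can have horizontal components with negative coefficients, and the known proofs do not cover this case. We prove that if $(X,B)$ is $\epsilon$-lc, then the coefficients of the discriminant b-divisor are at most $1-\delta$, where $\delta>0$ depends only on $\epsilon$ and the relative dimension. No effectivity is assumed, and the rank one condition can be replaced by any bound on the rank. The main ingredient is a version for sub-pairs of the volume bound for $\epsilon$-lc Fano varieties.
\end{abstract}

\maketitle

\section{Introduction}
The ground field is $\CC$, and $\epsilon$ always denotes a number in $(0,1]$.

Inductive arguments in birational geometry often pass from the total space of a fibration to its base, and they need to know how much the singularities can deteriorate on the way. The natural setting is that of an lc-trivial fibration $\pi:(X,B)\to Z$, for which there is a canonical bundle formula
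$$K_X+B\sim_{\RR}\pi^*(K_Z+B_Z+M_Z).$$
The divisor $B$ is not required to be effective. Instead one asks that $h^0(F,\lceil B_F^-\rceil)=1$, where $F$ is the generic fiber and $B_F^-$ is the negative part of $B_F=B|_F$. Shokurov's generalization of a conjecture of M\textsuperscript{c}Kernan reads as follows.

\begin{conjecture}[Shokurov, see {\cite[Conjecture 1.5]{HJL22}} and {\cite[Conjecture 1.2]{Che22}}]\label{conj}
For all $d$ and $\epsilon$ there is $\delta>0$ with the following property. Let $(X,B)\to Z$ be an lc-trivial fibration whose generic fiber is of Fano type and has dimension $d$. If $z\in Z$ has positive codimension and $\mld(X/Z\ni z,B)\geq\epsilon$, then $\mld(Z\ni z,B_Z+M_Z)\geq\delta$ for some effective representative $M_Z$ of the moduli part.
\end{conjecture}

The heart of the conjecture is the assertion that the discriminant b-divisor has coefficients at most $1-\delta$ over $z$.

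\begin{remark}
(a) Suppose that $B\geq0$. When $(X,B)$ is $\epsilon$-lc, Birkar proved this assertion in \cite{Bir23b}, after treating special cases in \cite{Bir16}. Birkar and Chen \cite{BC24} then showed that it is enough to bound the log discrepancies of vertical divisors.

(b) For $d=1$ the best value of $\delta$ was found by Han, Jiang and Luo \cite{HJL22} when $\epsilon=1$, and by Chen \cite{Che22} for all $\epsilon$. In this dimension the rank condition forces $B_F\geq0$. For sharp results in the toric case, see \cite{Amb22}.

(c) Jiao \cite{Jia26} and Bie, Du and Yu \cite{BDY26} recently obtained estimates that are polynomial in $\epsilon$. Their method handles sub-pairs on projective space, provided that the positive part of the boundary has bounded degree.
\end{remark}

These results leave open the case in which $B_F$ is not effective. There the boundedness of $\epsilon$-lc Fano varieties \cite{Bir21} does not apply to $F$, because the negative part of $B_F$ can make up for bad singularities of $F$. Induction along a Mori fiber space also breaks down, since its fibers need not inherit the rank condition. Our main result treats this case in every dimension.

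\begin{theorem}\label{thm:main}
For all positive integers $d,r$ and all $\epsilon$ there is $\delta>0$ with the following property. Let $\pi:X\to Z$ be a contraction of normal varieties with generic fiber $F$, and let $(X,B)$ be a sub-pair with $K_X+B\sim_\RR0/Z$. Let $z\in Z$ be a point of positive codimension, and let $D$ be an effective integral divisor on $F$. Assume that
\begin{enumerate}
\item $F$ is of Fano type and $\dim F=d$,
\item $B_F\geq-D$ and $h^0(F,D)\leq r$,
\item there is an $\epsilon$-lc sub-pair $(F,B')$ with $K_F+B'\sim_\RR0$ and $B'\geq-D$, and
\item $\mld(X/Z\ni z,B)\geq\epsilon$.
\end{enumerate}
Then the discriminant b-divisor has coefficient at most $1-\delta$ along every prime divisor over $Z$ with center $\overline z$.
\end{theorem}

\begin{corollary}\label{cor}
For all $d$ and $\epsilon$ there is $\delta>0$ with the following property. Let $(X,B)\to Z$ be an lc-trivial fibration whose generic fiber is of Fano type and has dimension $d$, and assume that the sub-pair $(X,B)$ is $\epsilon$-lc. Then all coefficients of the discriminant b-divisor are at most $1-\delta$. If moreover $B$ is a $\QQ$-divisor and $Z$ is affine, then $(Z,B_Z+M_Z)$ is $\delta/2$-lc for some effective representative $M_Z$ of the moduli part.
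\end{corollary}

\begin{remark}
Corollary \ref{cor} extends Birkar's bound from pairs to arbitrary lc-trivial fibrations. Condition (3) of Theorem \ref{thm:main} holds if $(F,B_F)$ is $\epsilon$-lc. Up to halving $\epsilon$, it also holds if $F$ carries an $\epsilon$-lc log Fano boundary. We have not been able to remove this condition, so we do not prove Conjecture \ref{conj} under the hypothesis over $z$ alone. Nor do we determine the best value of $\delta$.
\end{remark}

The first example below shows that one cannot reduce to pairs by a crepant birational map. The second shows that $\delta$ must depend on $r$. Both are verified in Appendix \ref{app}.

\begin{example}\label{ex1}
Let $F$ be the complete toric surface with rays $\pm(2,1)$ and $\pm(-1,2)$, and let $D$ be its toric boundary. Put $B=\frac1\ell C-D$, where $\ell$ is large and divisible and $C\in|-2\ell K_F|$ is general. Then $K_F+B\sim_\QQ0$, the sub-pair $(F,B)$ is $\frac12$-lc, and $h^0(F,D)=1$. However, $(F,B)$ is not crepant birational to any projective pair.
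\end{example}

\begin{example}\label{ex2}
Let $s$ be a positive integer, $Z=\mathbb A^1_t$ and $X=Z\times\PP^1_x$. Put
$$B=\frac12\sum_{i=1}^4(x^s=it)+(1-s)\big((x=0)+(x=\infty)\big)-\frac1s(t=0).$$
Then $K_X+B\sim_\QQ0/Z$, the sub-pair $(X,B)$ is $\frac12$-lc, and $h^0(F,\lceil B_F^-\rceil)=2s-1$. The discriminant has coefficient $1-1/s$ at the origin.
\end{example}

We deduce Theorem \ref{thm:main} from the following statement about the generic fiber.

\begin{theorem}\label{thm:vol}
For all $d$ and $\epsilon$ there are positive integers $m$ and $C$ with the following property. Let $F$ be a projective variety of Fano type of dimension $d$, and let $D$ be an effective integral divisor on $F$. Assume that there is an $\epsilon$-lc sub-pair $(F,B)$ with $K_F+B\sim_\RR0$ and $B\geq-D$. Then $|m(D-K_F)|$ defines a birational map, and
$$\vol(D-K_F)\leq C\cdot h^0(F,D).$$
In particular, those $F$ with $h^0(F,D)\leq r$ are birationally bounded.
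\end{theorem}

For $D=0$ this is the birational form of Birkar's boundedness theorem \cite{Bir21}. Our argument uses Birkar's work, so it is not a new proof of that case.

Here is the idea of the proof of Theorem \ref{thm:vol}. If the volume is very large, then a very small multiple of $D-K_F$ cuts out an lc center $\Phi$ of bounded volume through a very general point. There are two adjunction formulas on $\Phi$. One comes from the family in which $\Phi$ moves, and it is $\epsilon$-lc. The other comes from the lc place over $\Phi$, and it governs the extension of sections. Their difference is an effective b-divisor of very small class. Estimates for sub-pairs of bounded degree then show that the second formula is klt. So the constant function on $\Phi$ extends to a section of $D$, and the extension can be made to vanish at $h^0(F,D)$ general points, which is absurd.

The comparison of two adjunction formulas on a moving center goes back to \cite[Theorem 4.2]{HMX14} and \cite[Section 3]{Bir19}. Extension of sections from centers of bounded volume, when the total volume is large, was used for pluricanonical systems in \cite{CL}. The estimates for sub-pairs of bounded degree follow the method of \cite{Jia26,BDY26}.

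\section{Preliminaries}
Our terminology follows \cite{KM98,BCHM10}.

\subsection{Sub-pairs and singularities}
A sub-pair $(X,B)$ is a normal variety with an $\RR$-divisor such that $K_X+B$ is $\RR$-Cartier. It is a pair if $B\geq0$, and a $\QQ$-sub-pair if $B$ is a $\QQ$-divisor. We write $B=B^+-B^-$, where $B^\pm\geq0$ have no common component. A $\QQ$-divisor is \emph{$\QQ$-effective} if it is $\QQ$-linearly equivalent to an effective one.

A \emph{valuation} is a divisorial valuation with value group $\ZZ$. Its log discrepancy is denoted by $a(w,X,B)$. A sub-pair is $\epsilon$-lc (resp.\ lc, klt) if all its log discrepancies are $\geq\epsilon$ (resp.\ $\geq0$, $>0$). For a contraction $X\to Z$, the number $\mld(X/Z\ni z,B)$ is the infimum of $a(w,X,B)$ over all $w$ whose center on $Z$ is $\overline z$.

Let $\rho:U\to X$ be dominant and generically finite, and write $K_U+B_U=\rho^*(K_X+B)$. If $w$ restricts to $e\zeta$ for a valuation $\zeta$, then
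\begin{equation}\label{eq:ram}
a(w,U,B_U)=e\cdot a(\zeta,X,B).
\end{equation}

Let $L$ be a big $\QQ$-Cartier divisor on a projective variety, and let $\zeta=\ord_P$, where $P$ lies on a resolution $\mu$. We put
$$\tau_L(\zeta)=\sup\{t\mid\mu^*L-tP\text{ is pseudo-effective}\}=\sup\{\zeta(G)\mid0\leq G\sim_\QQ L\}.$$

\begin{remark}\label{rem:rational}
If $K_X+B\sim_\RR0$, then $B$ is a limit of $\QQ$-divisors $B_i$ with $K_X+B_i\sim_\QQ0$ which have the same support as $B$ and agree with $B$ in all its rational coefficients. Indeed, once the rational functions in the equivalence are fixed, these conditions are linear equations with rational coefficients.
\end{remark}

\subsection{Canonical bundle formula}
Let $\pi:X\to Z$ be a contraction and $(X,B)$ a sub-pair that is lc over the generic point of $Z$, with $K_X+B\sim_\RR\pi^*L$. The discriminant b-divisor has coefficient $1-a_Z(\zeta)$ at a valuation $\zeta$ over $Z$, where
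\begin{equation}\label{eq:discr}
a_Z(\zeta)=\inf\big\{a(w,X,B)/e\ \big|\ w|_{\CC(Z)}=e\zeta,\ e\geq1\big\}.
\end{equation}
Its trace on a model $\sigma:Z'\to Z$ is denoted by $B_{Z'}$, and the moduli part is $M_{Z'}=\sigma^*L-K_{Z'}-B_{Z'}$. We call $\pi$ an lc-trivial fibration if $h^0(F,\lceil B_F^-\rceil)=1$ on the generic fiber. In that case, if $B$ is a $\QQ$-divisor, then $K_{Z'}+B_{Z'}$ and $M_{Z'}$ commute with pullback on all sufficiently high models, and $M_{Z'}$ is nef there; see \cite{Amb04,FG14}.

\subsection{Adjunction on lc centers}
Let $(U,G)$ be a pair with rational coefficients. We call a projective subvariety $\Phi\subset U$ an \emph{exceptional center} if, near the generic point of $\Phi$, the pair is lc and has exactly one lc place $E$, and the center of $E$ is $\Phi$. No condition is imposed at special points of $\Phi$.

On a log resolution $q:W\to U$ write $K_W+G_W=q^*(K_U+G)$, and put $G_E=(G_W-E)|_E$. We use subadjunction in the following form.

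\begin{theorem}[{\cite{Kaw98}, \cite[Theorem 8.6.1]{Kol07}, \cite[Theorem 1.1]{FH23}}]\label{thm:subadj}
The map $(E,G_E)\to\Phi^\nu$ to the normalization of $\Phi$ is an lc-trivial fibration, and the trace of its discriminant on $\Phi^\nu$ is effective.
\end{theorem}

Thus every model $Y$ of $\Phi$ carries a discriminant $\Delta_Y$ and a moduli part $M_Y$ with
$$K_Y+\Delta_Y+M_Y\sim_\QQ(K_U+G)|_Y.$$
Let $\Theta$ be a $\QQ$-Cartier divisor, not necessarily effective, whose support does not contain $\Phi$. Replacing $G$ by $G+\Theta$ adds the pullback of $\Theta|_\Phi$ to $G_E$. So it replaces $\Delta_Y$ by $\Delta_Y+\Theta|_Y$ and leaves $M_Y$ unchanged.

\subsection{Two boundedness results}

\begin{theorem}[{\cite[Theorem 1.1]{Bir23a}}]\label{thm:pol}
For all $d$ and $\epsilon$ there is $m$ with the following property. Let $X$ be an $\epsilon$-lc projective variety of dimension $d$, and let $N$ be a nef and big $\QQ$-divisor with $N-K_X$ pseudo-effective. Suppose that $N=N_1+N_2$, where $N_1$ is integral and pseudo-effective and all non-zero coefficients of $N_2$ are at least $1$. Then $|\lfloor mN\rfloor|$ defines a birational map.
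\end{theorem}

\begin{lemma}[{\cite[Lemma 3.2]{HMX13}}]\label{lem:HMX}
Let $Y$ be a smooth projective variety of dimension $k$, let $H$ be a free divisor defining a birational morphism, and let $\Sigma$ be a reduced divisor. Then
$$\Sigma\cdot H^{k-1}\leq2^k\vol\big(K_Y+\Sigma+(4k+2)H\big).$$
\end{lemma}

\section{Log canonical thresholds on varieties of bounded degree}\label{sec:signed}
In this section $R$ is the local ring of a prime divisor on a normal complex variety, $u$ is a uniformizer, and $K$ is the fraction field. A valuation $w$ over $R$ is \emph{vertical} if $w(u)>0$. The degree of a divisor on $\PP^n_R$ is its degree on $\PP^n_K$. All divisors have rational coefficients.

The arguments of this section are essentially those of \cite{BDY26}. We give them because we need versions in which only vertical valuations are controlled.

\subsection{Projective space}
We quote two results, which refine results of \cite{Jia26}.

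\begin{proposition}[{\cite[Propositions 3.1 and 4.1]{BDY26}}]\label{prop:BDY}
Let $k\geq1$, and let $\Theta$ be a divisor on $\PP^n_R$ with $\deg\Theta^+\leq k$.
\begin{enumerate}
\item If $n=1$ and $(\PP^1_R,\Theta)$ is $\epsilon$-lc, then $a(w,\PP^1_R,\Theta)\geq\frac{\epsilon^2}{6k}w(u)$ for every vertical $w$.
\item Suppose that $n\geq2$ and that the horizontal coefficients of $\Theta$ are at most $1$. Let $\gamma$ be the coefficient of the special fiber. Project to $\PP^{n-1}_R$ from a section that is disjoint from the horizontal components of $\Theta$. For a valuation $\zeta$ over $\PP^{n-1}_R$, let $a_\Theta(\zeta)$ be the infimum of $a(w,\PP^n_R,\Theta)/e$ over all $w$ restricting to some $e\zeta$. Then $a_\Theta$ is the minimum of finitely many functions of the form
$$\zeta\longmapsto a\big(\zeta,\PP^{n-1}_R,\gamma\Div(u)\big)-\frac{\zeta(\mathfrak a)-\zeta(\mathfrak b)}p.$$
Here $p$ is a positive integer, $\mathfrak a$ and $\mathfrak b$ are non-zero ideal sheaves, and $\mathfrak a(j)$ is globally generated for some $j\leq k^2p$.
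\end{enumerate}
\end{proposition}

\begin{remark}\label{rem:bertini}
Ideals can be traded for divisors as follows. Suppose that a function
$$w\longmapsto a(w,\PP^n_R,\Theta)-\sum_ic_i\,w(\mathfrak a_i),\qquad c_i\in\QQ,$$
is at least $\epsilon$ on all valuations, and that each $\mathfrak a_i(j_i)$ is globally generated. Replace each $\mathfrak a_i$ by the average of many general members of $|\mathfrak a_i(j_i)|$. By Bertini's theorem on a log resolution, the resulting sub-pair is $\epsilon/2$-lc. Its positive part has degree at most $\deg\Theta^++\sum_{c_i>0}c_ij_i$. The value at any one valuation given in advance is unchanged.
\end{remark}

\begin{lemma}\label{lem:proj}
For all $n,k,\epsilon$ there is $c>0$ with the following properties.
\begin{enumerate}
\item Let $\Theta$ be a divisor on $\PP^n_R$ with $\deg\Theta^+\leq k$. If $a(w,\PP^n_R,\Theta)\geq\epsilon$ for all vertical $w$, then $a(w,\PP^n_R,\Theta)\geq c\,w(u)$ for all vertical $w$.
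\item Let $(\PP^n_\CC,\Theta)$ be $\epsilon$-lc with $\deg\Theta^+\leq k$, and let $G\geq0$ have degree at most $k$. Then $a(v,\PP^n_\CC,\Theta)\geq c\,v(G)$ for all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a vertical $w$. Replace the ideal $I$ of each horizontal component of $\Theta^+$ by $I+(u^N)$. This does not decrease any log discrepancy, and it makes those of the non-vertical valuations at least $1$. For large $N$ it does not change that of $w$. By Remark \ref{rem:bertini}, after halving $\epsilon$ we may therefore assume that $(\PP^n_R,\Theta)$ is $\epsilon$-lc.

The case $n=1$ is now Proposition \ref{prop:BDY}(1). Let $n\geq2$, and project as in Proposition \ref{prop:BDY}(2). Blowing up the center of projection gives a $\PP^1$-bundle on which the exceptional divisor has negative crepant coefficient. Base change this bundle to the valuation ring of any $\zeta$, and apply Proposition \ref{prop:BDY}(1) to the crepant sub-pair. We get $a_\Theta(\zeta)\geq\epsilon^2/6k$.

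Let $e\zeta_0$ be the restriction of $w$. Among the functions in Proposition \ref{prop:BDY}(2), choose one that equals $a_\Theta$ at $\zeta_0$. It is at least $\epsilon^2/6k$ everywhere. Remark \ref{rem:bertini} turns it into an $\epsilon^2/12k$-lc sub-pair on $\PP^{n-1}_R$ whose positive part has degree at most $k^2$. By induction on $n$,
$$a(w,\PP^n_R,\Theta)\geq e\,a_\Theta(\zeta_0)\geq e\,c\,\zeta_0(u)=c\,w(u).$$

(2) We may assume that $v(G)>0$. Take $R=\CC[u]_{(u)}$, pull $\Theta$ and $G$ back to $\PP^n_R$, and put
$$a'(w)=a(w,\PP^n_R,\Theta)-\min\{w(G),w(u)\}.$$
If $pG$ is integral, then the last term is $w(\mathfrak a)/p$, where $\mathfrak a=\OO(-pG)+(u^p)$.

We claim that $a'\geq\epsilon$. This is clear if $w(G)=0$, because $(\PP^n_R,\Theta)$ is $\epsilon$-lc. If $w(G)>0$, then the center of $w$ does not dominate $\PP^n_\CC$. Computing on $W\times\operatorname{Spec}R$, where $W$ is a log resolution of $(\PP^n_\CC,\Theta)$, we find
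$$a'(w)\geq a\big(w,\PP^n_R,\Theta+\Div(u)\big)\geq\epsilon.$$

Let $w_0$ be the monomial extension of $v$ with $w_0(u)=v(G)$. It is a rational multiple of a valuation, and $a'(w_0)=a(v,\PP^n_\CC,\Theta)$. Now apply Remark \ref{rem:bertini} and part (1) to $w_0$.
\end{proof}

\subsection{Varieties of bounded degree}

\begin{proposition}\label{prop:signed}
For all $n,k,\epsilon$ there is $c>0$ with the following properties. Let $Y$ be a smooth, geometrically integral, projective variety of dimension $n\geq1$ over $K$ or over $\CC$. Let $K_Y+B_Y\sim_\QQ0$, and let $H$ be a free divisor defining a birational morphism, with
$$H^n\leq k,\qquad B_Y^+\cdot H^{n-1}\leq k.$$
\begin{enumerate}
\item Suppose that $(Y,B_Y)$ is the generic fiber of a sub-pair $(X,B)$, projective over $R$, with $K_X+B\sim_\QQ0$. If $a(w,X,B)\geq\epsilon$ for all vertical $w$, then $a(w,X,B)\geq c\,w(u)$ for all vertical $w$.
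\item Suppose that $Y$ is defined over $\CC$ and $(Y,B_Y)$ is $\epsilon$-lc. Then $a(w,Y,B_Y)\geq c\,\tau_H(w)$ for all $w$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P$ be $\PP^n_R$ in case (1) and $\PP^n_\CC$ in case (2). A choice of $n+1$ general sections of $H$ gives a morphism from $Y$ to projective space, of degree $\ell=H^n$. Let $\varphi:V\to P$ be the normalization of $P$ in the function field of $Y$, and let $(V,B_V)$ be the sub-pair crepant to the given one. Put
$$Q=K_V+B_V-\varphi^*K_P=\operatorname{Ram}(\varphi)+B_V\sim_\QQ\varphi^*\OO(n+1).$$
The preimage of a general line is birational to a projective curve of degree $\ell$, so its genus is bounded. By the Hurwitz formula, $\operatorname{Ram}(\varphi)$ has bounded degree with respect to $\varphi^*\OO(1)$. Hence $Q^+$ and $Q^-$ have bounded degree.

Put $Q_0=\varphi_*Q^-$. Then $Q+\varphi^*Q_0$ is effective and $\QQ$-linearly equivalent to $\varphi^*\OO(s)$, where $s$ is bounded. Write it as $\frac1p\Div(\alpha)$, where $\alpha$ is a section of $\varphi^*\OO(ps)$. Let $\sum_{j=0}^\ell\alpha_jT^{\ell-j}$ be the characteristic polynomial of $\alpha$. Then $\alpha_0=1$, $\alpha_\ell\neq0$ and $\alpha_j\in H^0(P,\OO(jps))$.

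Let $\zeta$ be a valuation over $P$. Its extensions $w$ restrict to $e_w\zeta$ with $e_w\leq\ell$. The Newton polygon gives
$$\max_w\frac{w(\alpha)}{e_w}=\max_{j<\ell,\ \alpha_j\neq0}\frac{\zeta(\alpha_\ell)-\zeta(\alpha_j)}{\ell-j}.$$
Together with \eqref{eq:ram}, this shows that
$$\min_w\frac{a(w,V,B_V)}{e_w}=\min_ja(\zeta,P,\Theta_j),\qquad\text{where}\quad\Theta_j=\frac{\Div(\alpha_\ell)-\Div(\alpha_j)}{p(\ell-j)}-Q_0.$$
We have $\deg\Theta_j^+\leq\ell s$. Moreover $a(\zeta,P,\Theta_j)\geq\epsilon/\ell$, for all vertical $\zeta$ in case (1) and for all $\zeta$ in case (2).

Assertion (1) now follows from Lemma \ref{lem:proj}(1). For (2), any effective $G\sim_\QQ H$ is the pullback of a divisor $G_V$ on $V$. We have $G_V\leq\varphi^*\varphi_*G_V$ and $\deg\varphi_*G_V=\ell$. So Lemma \ref{lem:proj}(2) gives $a(w,V,B_V)\geq c\,w(G)$.
\end{proof}

The next lemma supplies the degree bounds needed above.

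\begin{lemma}\label{lem:degree}
Let $\Phi$ be a normal projective variety of dimension $k\geq1$, and let $L$ be a nef and big $\QQ$-divisor on it with $L^k\leq v$. Let $\mu:Y\to\Phi$ be a resolution, $H$ a free divisor on $Y$ defining a birational morphism, and $\Delta$ an effective divisor on $\Phi$. Assume that $m\mu^*L-H$ and $mL-K_\Phi-\Delta$ are $\QQ$-effective. Let $B_Y$ be a divisor with coefficients at most $1$ such that $\mu_*B_Y\leq\Delta$. Then
$$H^k,\qquad\mu^*L\cdot H^{k-1},\qquad B_Y^+\cdot H^{k-1}$$
are bounded in terms of $k,m,v$.
\end{lemma}

\begin{proof}
Since $\mu^*L$ and $H$ are nef, we have $H^k\leq m\,\mu^*L\cdot H^{k-1}\leq m^kv$. Let $\Sigma$ be the reduced exceptional divisor of $\mu$. Then $B_Y^+\leq\mu_*^{-1}\Delta+\Sigma$, and we bound the degrees of these two divisors.

By Kawamata--Viehweg vanishing, $h^0(K_Y+jH)$ is a non-zero polynomial in $j\geq1$ of degree $k$. Hence $K_Y+(k+1)H$ has a non-zero section, and $K_\Phi+(k+1)mL$ is $\QQ$-effective. It follows that $(k+2)mL-\Delta$ is $\QQ$-effective. So $\Delta$ is contained in an effective $\QQ$-Cartier divisor equivalent to $(k+2)mL$. Pulling back this divisor gives
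$$\mu_*^{-1}\Delta\cdot H^{k-1}\leq(k+2)m^kv.$$
Finally, volume does not decrease under $\mu_*$, so
$$\vol\big(K_Y+\Sigma+(4k+2)H\big)\leq\vol\big((4k+3)mL\big).$$
Lemma \ref{lem:HMX} now bounds $\Sigma\cdot H^{k-1}$.
\end{proof}

\section{Volumes of sub-pairs of Fano type}\label{sec:vol}
In this section we prove Theorem \ref{thm:vol}. By Remark \ref{rem:rational}, after halving $\epsilon$ we may assume that $B$ is a $\QQ$-divisor. After a small modification we may assume that $F$ is $\QQ$-factorial.

Since $F$ is of Fano type, the big divisor $D-K_F$ has a $\QQ$-factorial minimal model $F\dashrightarrow X$ by \cite{BCHM10}. Let $B_X$ and $D_X$ be the pushforwards of $B$ and $D$, and put
$$L=D_X-K_X,\qquad\Gamma=B_X+D_X.$$
Then $X$ is of Fano type, and $L$ is a semiample and big integral divisor. The sub-pair $(X,B_X)$ is crepant to $(F,B)$, so it is $\epsilon$-lc. Also $0\leq\Gamma\sim_\QQ L$. On a common resolution $p:W\to F$, $q:W\to X$, the divisor
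\begin{equation}\label{eq:mmp}
p^*(D-K_F)-q^*L
\end{equation}
is effective and exceptional over $X$. In particular, $D-K_F$ and $L$ have the same section ring.

\subsection{Effective birationality}

\begin{lemma}\label{lem:bir}
There is $m\geq3$, depending only on $d$ and $\epsilon$, such that $|mL|$ defines a birational map.
\end{lemma}

\begin{proof}
By \cite[Corollary 1.4.3]{BCHM10} there is a $\QQ$-factorial model $\sigma:X'\to X$ which extracts exactly the divisors $E_i$ with $a(E_i,X,0)<\epsilon/2$. Then $X'$ is $\epsilon/2$-lc and $K_{X'}\leq\sigma^*K_X$. Since $B_X\geq-D_X$, we have
$$\epsilon\leq a(E_i,X,B_X)\leq a(E_i,X,0)+\ord_{E_i}(D_X).$$
Thus $\sigma^*D_X\geq\frac\epsilon2\sum E_i$.

Fix an integer $j\geq4/\epsilon$, and put
$$N=j\sigma^*L,\qquad N_2=\{N\}+\sum E_i,\qquad N_1=N-N_2.$$
The fractional part $\{N\}$ is supported on $\sum E_i$. So the non-zero coefficients of $N_2$ are at least $1$, and $N_2\leq j\sigma^*D_X$. Hence $N_1$ is integral and $N_1\geq-j\sigma^*K_X$, which is big. The divisor $N-K_{X'}$ is big as well. Now apply Theorem \ref{thm:pol} on $X'$ and push forward to $X$.
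\end{proof}

\subsection{Centers through very general points}
We first restrict $(X,B_X)$ to a subvariety by means of the family in which it moves.

\begin{lemma}\label{lem:family}
There is a countable union $\mathcal N$ of proper closed subsets of $X$ with the following property. Let $\Phi\not\subset\mathcal N$ be a subvariety with $0<\dim\Phi<d$. Then there are a smooth projective morphism $U\to T$ of smooth varieties, a fiber $Y$, and a dominant generically finite morphism $\rho:U\to X$ such that
\begin{enumerate}
\item $\rho$ maps $Y$ birationally onto $\Phi$ and is \'etale at the generic point of $Y$, and
\item if $K_U+B_U=\rho^*(K_X+B_X)$, then $Y\not\subset\Supp B_U$, and $B_Y=B_U|_Y$ defines an $\epsilon$-lc sub-pair with $K_Y+B_Y\sim_\QQ0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subvarieties of $X$ are parametrized by countably many irreducible subvarieties of the Hilbert scheme. By Noetherian induction it suffices to treat the general member of one such family. If the family does not dominate $X$, we add the closure of its image to $\mathcal N$.

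Otherwise, cut the parameter space by general hyperplanes until the total space is generically finite over $X$. Resolve the total space and shrink the base to obtain $U\to T$. By \eqref{eq:ram}, $(U,B_U)$ is $\epsilon$-lc. So a general fiber satisfies (1) and (2), by generic smoothness on a log resolution. As the hyperplanes vary, these general fibers account for a dense open subset of the original parameter space.
\end{proof}

Fix an effective divisor $\Lambda\sim_\QQ-K_X$. We enlarge $\mathcal N$ so that it contains
\begin{itemize}
\item the singular locus of $X$ and the supports of $B_X$, $D_X$ and $\Lambda$, and
\item the complement of a dense open set on which $|mL|$ is free and defines an embedding, and on which the morphism to the ample model of $L$ is an isomorphism.
\end{itemize}

Now let $0\leq G\sim_\QQ tL$ with $t\leq1$, and let $\Phi\not\subset\mathcal N$ be an exceptional center of $(X,G)$, of dimension $k\geq1$. Take $(Y,B_Y)$ from Lemma \ref{lem:family}, and write $B_{Y'}$ for the crepant pullback of $B_Y$ to a higher model $Y'$. Let $\Delta_{Y'}$ and $M_{Y'}$ be the discriminant and the moduli part attached to $(X,G)$ by Theorem \ref{thm:subadj}.

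For a valuation $\zeta$ given by a prime divisor on a smooth model $Y'$ over $Y$, put
$$b(\zeta)=a(\zeta,Y,B_Y),\qquad b^\sharp(\zeta)=1-\operatorname{coeff}_\zeta\big(\Delta_{Y'}+B_X|_{Y'}\big).$$
Thus $b^\sharp$ is the function \eqref{eq:discr} obtained from $(X,B_X+G)$. We abbreviate $\tau_{L|_Y}$ to $\tau$.

\begin{lemma}\label{lem:compare}
For every $\zeta$ we have $0\leq b(\zeta)-b^\sharp(\zeta)\leq t\,\tau(\zeta)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:family}(1), $Y$ is an exceptional center of $(U,\rho^*G)$. Its lc place is unramified over the lc place of $(X,G)$ and has the same function field. Let $\Delta^U_{Y'}$ and $M^U_{Y'}$ be the discriminant and the moduli part attached to $(U,\rho^*G)$.

We have $K_U+B_U+\rho^*G=\rho^*(K_X+B_X+G)$. So adjunction for $(U,B_U+\rho^*G)$ and for $(X,B_X+G)$ gives crepant sub-pairs on the lc place. Since $Y\not\subset\Supp B_U$, it follows that
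\begin{equation}\label{eq:two}
\Delta_{Y'}+B_X|_{Y'}=\Delta^U_{Y'}+\sigma^*B_Y
\end{equation}
on every model $\sigma:Y'\to Y$.

Take $Y'$ so high that $M_{Y'}$ and $M^U_{Y'}$ are nef. The negativity lemma gives $M^U_{Y'}\leq\sigma^*M^U_Y$, and $\Delta^U_Y\geq0$ by Theorem \ref{thm:subadj}. Hence
$$K_{Y'}+\Delta^U_{Y'}\geq\sigma^*(K_Y+\Delta^U_Y)\geq\sigma^*K_Y.$$
By \eqref{eq:two}, the divisor $\Delta_{Y'}+B_X|_{Y'}-B_{Y'}$ is therefore effective. Its coefficient at $\zeta$ is $b(\zeta)-b^\sharp(\zeta)$, which proves the first inequality.

This effective divisor is $\QQ$-linearly equivalent to $tL|_{Y'}-M_{Y'}$, because $K_X+B_X\sim_\QQ0$ and $K_{Y'}+B_{Y'}\sim_\QQ0$. As $M_{Y'}$ is nef, the second inequality follows from the definition of $\tau$.
\end{proof}

\begin{lemma}\label{lem:lambda}
For every $v>0$ there is $\lambda\geq1$, depending only on $d,\epsilon,v$, such that $L^k\cdot\Phi\leq v$ implies $\tau(\zeta)\leq\lambda\,b(\zeta)$ for all $\zeta$.
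\end{lemma}

\begin{proof}
Choose a smooth model $Y'$ over $Y$ on which $M_{Y'}$ is nef and on which the map given by $|mL|$ restricts to a morphism. Let $H$ be the pullback of a hyperplane under this morphism. By the choice of $\mathcal N$, the morphism is birational and $mL|_{Y'}-H$ is $\QQ$-effective.

Put $\Delta=\Delta_{\Phi^\nu}+\Gamma|_{\Phi^\nu}$. This divisor is effective by Theorem \ref{thm:subadj}. The pushforward of $B_{Y'}$ to $\Phi^\nu$ is at most $\Delta$, by the first inequality of Lemma \ref{lem:compare} and because $B_X\leq\Gamma$. Moreover,
$$mL|_{\Phi^\nu}-K_{\Phi^\nu}-\Delta\sim_\QQ\Lambda|_{\Phi^\nu}+\big((m-1-t)L|_{\Phi^\nu}+M_{\Phi^\nu}\big).$$
The right side is $\QQ$-effective, since the term in parentheses is the pushforward of a nef and big divisor.

So Lemma \ref{lem:degree} bounds $H^k$, $L|_{Y'}\cdot H^{k-1}$ and $B_{Y'}^+\cdot H^{k-1}$. Proposition \ref{prop:signed}(2) then gives $b\geq c\,\tau_H$ for a uniform $c>0$. By Siu's inequality \cite[Theorem 2.2.15]{Laz04}, $jH-L|_{Y'}$ is big for a bounded $j$. Hence $\tau\leq j\tau_H\leq(j/c)\,b$.
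\end{proof}

The last lemma is the usual method of cutting down lc centers.

\begin{lemma}\label{lem:cut}
Let $0\leq G\sim_\QQ tL$. Suppose that either $(G,\Phi)=(0,X)$, or $\Phi\not\subset\mathcal N$ is an exceptional center of $(X,G)$. If $k=\dim\Phi\geq1$ and $L^k\cdot\Phi>n^k$ for a positive integer $n$, then there is $0\leq G'\sim_\QQ t'L$ with $t'\leq t+2k/n$ such that $(X,G')$ has an exceptional center $\Phi'\subsetneq\Phi$ not contained in $\mathcal N$.
\end{lemma}

\begin{proof}
Choose a very general point $x\in\Phi$, so that $x\notin\mathcal N$. We use the construction of \cite[Section 10.4]{Laz04} on the ample model of $L$, which is isomorphic to $X$ near $x$. It gives an effective $G_1\sim_\QQ\frac knL$ whose restriction to $\Phi$ has multiplicity greater than $k$ at $x$, and which is general away from $\Phi$. For small $s>0$, the pair $(X,(1-s)G+G_1)$ is not klt at $x$, and near $x$ its non-klt locus is a proper subset of $\Phi$.

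Multiply the boundary by its lc threshold at $x$, and let $\Phi'$ be the minimal lc center through $x$. Tie breaking \cite[Section 8.7]{Kol07} makes $\Phi'$ exceptional at the cost of an arbitrarily small multiple of $L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:vol}}
Birationality is Lemma \ref{lem:bir}, so it remains to bound $L^d$.

\emph{Step 1: the constants.} Put $\lambda_0=1$. For $k=1,\dots,d$ in turn, put
$$n_k=\big\lceil8d^2\max_{j<k}\lambda_j\big\rceil,$$
and let $\lambda_k$ be the constant of Lemma \ref{lem:lambda} for $v=n_k^k$. These numbers depend only on $d$ and $\epsilon$. Let $r=h^0(F,D)$. We assume that $L^d>r\,n_d^d$ and derive a contradiction.

\emph{Step 2: the boundary.} Choose general points $x_1,\dots,x_r$ in a smooth open set common to $F$ and $X$ and disjoint from $D$. Then a rational function in $H^0(F,D)$ that vanishes at all the $x_i$ is zero. Put $t_0=d/n_d$. As $(t_0L)^d>rd^d$, there is an effective $G_0\sim_\QQ t_0L$ with multiplicity at least $d$ at every $x_i$. We add $\Supp G_0$ to $\mathcal N$; this does not affect the constants.

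Starting from $(0,X)$, apply Lemma \ref{lem:cut} with $n=n_j$ as long as the current center has dimension $j\geq1$ and volume greater than $n_j^j$. We end with $G\sim_\QQ tL$ and an exceptional center $\Phi\not\subset\mathcal N$ of dimension $k<d$, such that either $k=0$ or $L^k\cdot\Phi\leq n_k^k$. By the choice of the $n_j$,
\begin{equation}\label{eq:cost}
t+t_0\leq\sum_{j=k+1}^d\frac{2j}{n_j}+\frac d{n_d}\leq\frac1{2\lambda_k}.
\end{equation}
Put
$$\Theta=-D_X+G_0+G=(B_X+G)-\Gamma+G_0.$$
Let $p:W\to F$, $q:W\to X$ be a common log resolution on which the lc place $E$ over $\Phi$ and the exceptional divisors $E_i$ of the blow-ups of the $x_i$ appear. Write $K_W+\Theta_W=q^*(K_X+\Theta)$. Then $E$ has coefficient $1$ in $\Theta_W$, and each $E_i$ has coefficient at least $1$. Also $E\neq E_i$, because $\Phi\not\subset\Supp G_0$. Put $\Theta_E=(\Theta_W-E)|_E$.

\emph{Step 3: the sub-pair $(E,\Theta_E)$ is klt.} Near the generic point of $\Phi$ we have $\Theta=G$. Since $\Phi$ is exceptional, $(E,\Theta_E)$ is klt over that point. This settles the case $k=0$.

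Let $k\geq1$. The function \eqref{eq:discr} of $(E,\Theta_E)\to\Phi^\nu$ takes at $\zeta$ the value
$$b^\sharp(\zeta)+\zeta(\Gamma|_Y)-\zeta(G_0|_Y).$$
By Lemma \ref{lem:compare} this is at least $b(\zeta)-(t+t_0)\tau(\zeta)$. By Lemma \ref{lem:lambda} and \eqref{eq:cost}, the latter is at least $b(\zeta)/2>0$. So the valuations over $E$ that are non-trivial on $\CC(\Phi)$ also have positive log discrepancy.

\emph{Step 4: extension.} The divisor $-(K_W+\Theta_W)\sim_\QQ(1-t-t_0)q^*L$ is nef and big. Kawamata--Viehweg vanishing gives $H^1(W,\lceil-\Theta_W\rceil)=0$. Hence the restriction map
$$H^0\big(W,\lceil-\Theta_W\rceil+E\big)\longrightarrow H^0\big(E,\lceil-\Theta_E\rceil\big)$$
is surjective. By Step 3, $\lceil-\Theta_E\rceil\geq0$. So there is a rational function $f$ with
$$f|_E=1,\qquad\Div(f)+\lceil-\Theta_W\rceil+E\geq0.$$

Since the divisor \eqref{eq:mmp} is effective, we have
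$$K_W+\Theta_W\geq-q^*L\geq p^*(K_F-D).$$
Thus $p_*\Theta_W\geq-D$. The coefficient of $E$ in $\lceil-\Theta_W\rceil+E$ is zero, and $D$ is integral and effective. Therefore $f\in H^0(F,D)$. On the other hand, $f$ vanishes along each $E_i$, hence at each $x_i$. So $f=0$, which contradicts $f|_E=1$.

We conclude that $\vol(D-K_F)=L^d\leq n_d^d\cdot h^0(F,D)$. If $h^0(F,D)$ is bounded, then the birational image of $F$ under $|m(D-K_F)|$ has bounded degree, which gives the last assertion. \qed

\section{Proofs of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\zeta$ be a valuation over $Z$ with center $\overline z$. Let $R$ be its valuation ring, $u$ a uniformizer, and $K=\CC(Z)$. By \eqref{eq:discr} we need a uniform lower bound for $a(w,X,B)/w(u)$, where $w$ runs over the vertical valuations over $R$. By (4), each of these has $a(w,X,B)\geq\epsilon$.

Take a log resolution over $R$ of the main component of $X\times_Z\operatorname{Spec}R$, which also resolves the special fiber. The vertical coefficients of the crepant boundary are at most $1-\epsilon$. The horizontal ones are at most $1$, since otherwise repeated blow-ups in the special fiber would produce a negative log discrepancy. The infimum we want to bound is attained at a component of the special fiber.

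Apply Remark \ref{rem:rational} on this resolution. The rational approximations still satisfy (2), and their vertical log discrepancies are eventually at least $\epsilon/2$. By passing to the limit, we may therefore assume that $B$ is a $\QQ$-divisor with $K_X+B\sim_\QQ0$ over $R$.

The field $\overline K$ is isomorphic to $\CC$. By (1), (2) and (3), Theorem \ref{thm:vol} applies to $F_{\overline K}$, $D$ and $B'$. So $|m(D-K_F)|$ defines a birational map and $\vol(D-K_F)\leq Cr$. This linear system is defined over $K$. Let $Y\to F$ be a resolution over $K$ on which its movable part $H$ is free, and let $B_Y$ be the crepant pullback of $B_F$.

We claim that $H^d$ and $B_Y^+\cdot H^{d-1}$ are bounded in terms of $d,r,\epsilon$. These numbers do not change if we extend the ground field to $\overline K$ or pass to a higher resolution. So we may assume that $Y$ dominates a minimal model $\Phi$ of $D-K_F$, constructed as at the beginning of Section \ref{sec:vol}. Denote pushforwards to $\Phi$ by a subscript, and put
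$$L=D_\Phi-K_\Phi,\qquad\Delta=B_\Phi+D_\Phi.$$
Then $\Delta\geq0$ by (2), and $B_\Phi\leq\Delta$. The divisor $mL-K_\Phi-\Delta\sim_\QQ(m-1)L-K_\Phi$ is big. The coefficients of $B_Y$ are at most $1$, because $(F,B_F)$ is lc. The claim follows from Lemma \ref{lem:degree}.

Extend $Y$ to a normal projective model over $R$, and give it the boundary crepant to $B$. Proposition \ref{prop:signed}(1) yields $a(w,X,B)\geq\delta\,w(u)$ for all vertical $w$, where $\delta>0$ depends only on $d,r,\epsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm:main} at every $z$, with $D=\lceil B_F^-\rceil$, $r=1$ and $B'=B_F$. This gives the first assertion, and we may assume that $\delta\leq1$.

For the second, take a projective resolution $Z'\to Z$ such that $B_{Z'}$ has simple normal crossing support and $M_{Z'}$ is nef over $Z$. Then $(Z',B_{Z'})$ is $\delta$-lc. Since $Z'\to Z$ is birational and $Z$ is affine, there is an effective divisor $Q$ on $Z'$ such that $M_{Z'}-sQ$ is ample for all small rational $s>0$. Choose $s$ small, and choose a general effective $A\sim_\QQ M_{Z'}-sQ$ with small coefficients. Then $(Z',B_{Z'}+sQ+A)$ is $\delta/2$-lc, and its log canonical divisor is $\QQ$-linearly equivalent to a pullback from $Z$. The pushforward of $sQ+A$ is the required $M_Z$.
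\end{proof}

\appendix
\section{Verification of the examples}\label{app}

\begin{proof}[Example \ref{ex1}]
A monomial with exponent $(i,j)$ lies in $H^0(F,D)$ if and only if $|2i+j|\leq1$ and $|2j-i|\leq1$. These inequalities give $5(i^2+j^2)\leq2$, so $h^0(F,D)=1$.

The surface $F$ is a del Pezzo surface with four singular points of type $\frac15(1,2)$, and each has minimal log discrepancy $3/5$. The curve $C$ avoids these points. For a toric valuation $w$ we have $w(D)=a(w,F,0)$, and hence
$$a(w,F,B)=2a(w,F,0)\geq6/5.$$
So on a toric resolution $W$ the crepant boundary is $\frac1\ell C-N$, where $N\geq0$ is supported on the whole toric boundary. In particular $(F,B)$ is $\frac12$-lc and $N$ is big.

The pair $(W,\frac1\ell C)$ is canonical. So on every higher resolution the negative part of the crepant boundary contains the pullback of $N$, and is therefore big. If $(F,B)$ were crepant birational to a projective pair, then on a common resolution this negative part would be exceptional over that pair. An exceptional divisor is not big.
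\end{proof}

\begin{proof}[Example \ref{ex2}]
The divisor $B$ has degree $2$ on the fibers, and $\lceil B_F^-\rceil$ has degree $2s-2$. Let $w$ be the toric valuation with $w(t)=i\geq0$ and $w(x)=j$. A direct computation gives
$$a(w,X,B)=\frac is+|sj-i|.$$
This is at least $1$ for every non-zero $(i,j)\in\ZZ_{\geq0}\times\ZZ$. Any smooth toric model containing the ray $(s,1)$ is a log resolution, because the four curves $x^s=t,\dots,x^s=4t$ meet the divisor of that ray transversally at distinct points. Hence $(X,B)$ is $\frac12$-lc. The minimum of $a(w,X,B)/w(t)$ is $1/s$, attained at $(s,1)$.
\end{proof}

\end{document}
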